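\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\bm u}\newcommand{\bv}{\bm v}\newcommand{\be}{\bm e}
\newcommand{\bU}{\bm U}\newcommand{\bW}{\bm W}\newcommand{\bn}{\bm n}
\newcommand{\bj}{\bm j}\newcommand{\bx}{\bm x}\newcommand{\bz}{\bm z}
\newcommand{\bxi}{\bm\xi}\newcommand{\tU}{\tilde{\bm U}}\newcommand{\tr}{\tilde\varrho}
\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\bm{\mathcal V}}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\bm{\mathcal Z}}\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\PP}{\mathbb P}
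\newcommand{\p}{\partial}

\begin{document}
\begin{frontmatter}
\title{Simultaneous conservation in continuous Galerkin discretizations of incompressible variable density flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a continuous Galerkin method for the variable density incompressible Euler equations that is shift-invariant and conserves mass, squared density, kinetic energy, momentum and angular momentum at the same time. The velocity is only weakly divergence-free, and the density may have any polynomial degree. The formulation of Lundgren and Nazarov has to give up either kinetic energy or the two momenta, and it restricts the degree of the density. We also give time discretizations of arbitrarily high order that keep all of these properties. For smooth solutions and pressures of degree at least two, we prove that the fully discrete method is solvable, has positive density and converges, with explicit rates in space and time.
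\end{abstract}
\end{frontmatter}

\section{Introduction.}

The incompressible Euler equations with variable density describe stratified fluids and mixtures at low speed. Their smooth solutions conserve mass, squared density, kinetic energy, momentum and angular momentum. The density equation is also shift-invariant: adding a constant to a solution gives another solution. It is natural to ask for one finite element method with all six properties.

With Taylor--Hood elements the divergence constraint holds only weakly, and the usual derivations of these laws fail. For constant density the remedy is the energy, momentum and angular momentum conserving (EMAC) formulation of Charnyi et al.\ \cite{CHOR}, which also satisfies local balance laws \cite{OR}. For variable density, earlier schemes retain subsets of the invariants: squared density and kinetic energy in \cite{GQ}; mass, kinetic energy and the momenta in \cite{Manz,ZDW}; and mass, squared density and energy in the $H(\mathrm{div})$-conforming method of Gawlik and Gay-Balmaz \cite{GG}.

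The closest work is that of Lundgren and Nazarov \cite{LN}, who extended EMAC to variable density. Their main theorem leaves two gaps. First, the energy identity requires testing the density equation with $|\bu|^2$, which is not in the density space. Projecting this function, as in \cite{GG}, gives conservation of energy but not of momentum and angular momentum. Omitting the projection has the opposite effect. Second, they conserve squared density only if the degree of the density does not exceed that of the pressure. This excludes closing the first gap by raising the degree of the density. The later method of \cite{LHW} adds potential energy, but it concerns the Boussinesq approximation, where the inertia is constant and the first gap does not arise. Other recent work combines mass conservation with positivity and an energy identity \cite{YDLW}, or with density bounds and exact incompressibility \cite{BXX}. We know of no earlier method on these spaces with all six properties.

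In this work we close both gaps. Theorem~\ref{thm:semi} gives all six properties for every density degree and every Taylor--Hood pair. At walls, conservation of momentum and angular momentum means that they change only through the wall pressure, as for the exact solution. Theorem~\ref{thm:full} gives the same properties for fully discrete methods of any order. Theorems~\ref{thm:errsemi} and~\ref{thm:errfull} prove convergence, which for the viscous problem has been studied for other schemes, for example in \cite{CLL}.

Extra invariants are often imposed through a correction whose size is chosen to cancel the defect \cite{Abgrall}, or through Lagrange multipliers \cite{ALTZ}. Our spatial correction is instead a local polynomial expression. It rests on the observation that the energy defect vanishes where the velocity is a rigid motion. The method does not preserve positivity for rough data, and Proposition~\ref{prop:pos} identifies an obstruction to doing so. The paper is theoretical and contains no computations.

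Section~\ref{Sec:prelim} fixes the model and the notation. The semi-discrete method is the subject of Section~\ref{Sec:semi}, and Section~\ref{Sec:visc} adds dissipation to it. Section~\ref{Sec:full} treats time stepping, Section~\ref{Sec:conv} contains the error analysis, and Section~\ref{Sec:concl} concludes.

\section{Preliminaries.}\label{Sec:prelim}

\subsection{The model problem.}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, possibly with periodic identifications. The remaining boundary $\Gamma$, which may be empty, has outer normal $\bn$. We consider
\begin{equation}\label{eq:euler}
\p_t\rho+\bu\cdot\nabla\rho=0,\qquad
\p_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p=0,\qquad
\nabla\cdot\bu=0,
\end{equation}
with $\bu\cdot\bn=0$ on $\Gamma$ and positive initial density.

\subsection{Notation and finite element spaces.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the maximum norm. A \emph{rigid motion} is a field $\bxi=\bm a+A\bx$ with $A^\top=-A$. It is divergence-free, satisfies $(\bu\cdot\nabla\bxi)\cdot\bu=0$ for all $\bu$, and has $|\bxi|^2\in\PP_2$.

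The mesh is simplicial, shape-regular and quasi-uniform, with size $h$. The spaces $\cM$, $\cV$ and $\cQ$ consist of the continuous piecewise polynomials of degrees $k_\rho\ge1$, $k_{\bu}$ and $k_P$, where $1\le k_P<k_{\bu}$. They carry no constraint other than periodicity. Incompressibility and the wall condition are both imposed weakly, through
\[
\cZ=\{\bv\in\cV:\ (\bv,\nabla q)=0\ \text{ for all }q\in\cQ\}.
\]
A \emph{discrete function} is a continuous piecewise polynomial whose degree is bounded in terms of $k_\rho$ and $k_{\bu}$. Lagrange interpolation onto $\cQ$ is denoted by $J$.

We need two linear operators $S$ and $T$ on continuous functions, with $S$ mapping into $\cM$, and for each element $K$ a patch $\omega_K\supset K$ of diameter at most $Ch$, such that:
\begin{itemize}
\item[(T1)] $Tf$ is a discrete function, and $\|Tf\|_{L^\infty(K)}\le C\|f\|_{L^\infty(\omega_K)}$;
\item[(T2)] $Tf=f$ on $K$ if $f$ is a polynomial of degree at most $\max(k_\rho,2)$ on $\omega_K$;
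\item[(T3)] $Tf=TSf$, and $(Tw,w')=(w,w')$ for all $w,w'\in\cM$.
\end{itemize}
We abbreviate $\hat w=Tw$. If $k_\rho\ge2$, we take $\omega_K=K$ and let $S=T$ be Lagrange interpolation onto $\cM$. In that case $\hat w=w$ on $\cM$, and all hats can be ignored. If $k_\rho=1$, then $S$ is the $L^2$ projection and $T$ is constructed, for small $h$, in \ref{app:T}.

Finally, $r_K\bv$ is the $L^2(K)$ projection of $\bv$ onto the rigid motions, extended to $\omega_K$ as a polynomial. We assume that no patch wraps around a period.

\subsection{Invariants of the model.}
Smooth solutions of \eqref{eq:euler} conserve $\int_\Omega\rho$, $\int_\Omega\rho^2$ and the kinetic energy $E=\frac12\int_\Omega\rho|\bu|^2$. For each rigid motion $\bxi$ compatible with the periodicity, they also satisfy
\begin{equation}\label{eq:balance}
\frac{d}{dt}(\rho\bu,\bxi)=-\int_\Gamma p\,\bxi\cdot\bn .
\end{equation}
Translations give the law for momentum, and rotations give the law for angular momentum. The right-hand side vanishes if $\bxi$ is tangent to $\Gamma$.

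\section{Conservation with a weakly divergence-free velocity.}\label{Sec:semi}

\subsection{The Galerkin method.}
For the density we use the transport form
\[
a(\bu;\rho,w)=(\bu\cdot\nabla\rho,w)-(\bu,\nabla\gamma(\rho,w)),\qquad
\gamma(\rho,w)=\tfrac12\big(w(\rho-J\rho)+\rho\,Jw\big).
\]
Its second term vanishes for exactly divergence-free fields tangent to $\Gamma$. Since $\gamma(\rho,w)+\gamma(w,\rho)=\rho w$ and $\gamma(1,w)=\frac12Jw\in\cQ$, we have
\begin{equation}\label{eq:skew}
a(\bu;\rho,w)=-a(\bu;w,\rho),\qquad\text{and}\qquad a(\bu;1,w)=0\quad\text{if }\bu\in\cZ .
\end{equation}

For the momentum equation, let $\rho,\dot\rho\in\cM$ and $\bu\in\cV$, where $\dot\rho$ stands for the time derivative. Put
\[
\theta=\tfrac12|\bu|^2,\qquad R=\dot\rho+\bu\cdot\nabla\hat\rho,\qquad g(w,f)=wf-\gamma(w,Tf).
\]
Thus $R$ is the pointwise residual of the density equation. The new term of the method is
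\begin{equation}\label{eq:C}
\cC(R,\bu,\bv)=\sum_K\int_K R\,\big(\chi_K-T\chi_K\big),\qquad
\chi_K=\chi_K(\bu,\bv)=\tfrac12(\bu+r_K\bu)\cdot(\bv-r_K\bv).
\end{equation}
It is linear in each argument. The complete nonlinear term is
\[
N(\bv)=N(\rho,\dot\rho,\bu;\bv)=-(\hat\rho\,\bu\cdot\nabla\bv,\bu)+(\nabla g(\hat\rho,\theta),\bv)-\cC(R,\bu,\bv).
\]
We seek $\rho(t)\in\cM$, $\bu(t)\in\cZ$ and $P(t)\in\cQ$ such that
\begin{align}
(\p_t\rho,w)+a(\bu;\hat\rho,\hat w)&=0 &&\forall w\in\cM,\label{eq:rho}\\
(\p_t(\rho\bu),\bv)+N(\rho,\p_t\rho,\bu;\bv)+(\nabla P,\bv)&=0 &&\forall\bv\in\cV.\label{eq:mom}
\end{align}
As in \cite{CHOR,LN}, $P$ is a modified pressure. The physical pressure is approximated by $p_h=P+g(\hat\rho,\theta)$. If $\rho=1$, then $R=0$ and $g-\theta\in\cQ$, so on a periodic domain we recover EMAC.

\subsection{Semi-discrete conservation laws.}
Table~\ref{tab} lists the properties of the method beside the conditions that \cite{LN} needs for them. There $\alpha_\rho$, $\alpha_{\bm m}$ and $\alpha_P$ weight consistent modifications of the nonlinear terms, and $\alpha_{\bu\cdot\bu}\in\{0,1\}$ switches the projection of $|\bu|^2$ on or off.

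\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Properties that \eqref{eq:rho}--\eqref{eq:mom} has for all degrees. The conditions in the last column cannot be met together.}\label{tab}
\begin{tabular}{|l|l|l|}\hline
Property & Statement & Condition in \cite[Theorem 3.1]{LN}\\\hline
Mass & $\frac d{dt}\int_\Omega\rho=0$ & $k_\rho\le k_P$ or $\alpha_\rho=1$\\
Squared density & $\frac d{dt}\int_\Omega\rho^2=0$ & ($\alpha_\rho=\frac12$ and $k_\rho\le k_P$) or $2k_\rho\le k_P$\\
Shift invariance & $\rho+c$ solves \eqref{eq:rho} with the same $\bu$ & $\alpha_\rho=0$, or use of the global mean of $\rho$\\
Kinetic energy & $\frac d{dt}E=0$ & $\alpha_{\bu\cdot\bu}=1$ and $\alpha_{\bm m}-\alpha_P-\frac12\alpha_\rho=\frac12$\\
Both momenta & \eqref{eq:balance} with $p=p_h$, for all rigid $\bxi\in\cV$ & $\alpha_{\bu\cdot\bu}=0$ and $\alpha_{\bm m}=1$\\\hline
\end{tabular}
\end{table}

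\begin{theorem}\label{thm:semi}
Let $k_\rho\ge1$ and $1\le k_P<k_{\bu}$. Every solution of \eqref{eq:rho}--\eqref{eq:mom} has all the properties in Table~\ref{tab}. For initial data in $\cM\times\cZ$ with positive density, a solution exists for as long as $\rho$ stays bounded away from zero, and it is unique up to a constant in $P$.
\end{theorem}

\begin{proof}
We take the properties in turn.

\smallskip\noindent\textbf{Mass, squared density and shift invariance:}
Choose $w=1$ and $w=\rho$ in \eqref{eq:rho}, and use \eqref{eq:skew} and $T1=1$. The same two facts show that \eqref{eq:rho} is unchanged when a constant is added to $\rho$.

\smallskip\noindent\textbf{Momentum and angular momentum:}
Take $\bv=\bxi$ rigid in \eqref{eq:mom}. The convective term vanishes pointwise. Since $r_K\bxi=\bxi$, every $\chi_K(\bu,\bxi)$ vanishes too. Hence
\[
\frac d{dt}(\rho\bu,\bxi)=-(\nabla p_h,\bxi)=-\int_\Gamma p_h\,\bxi\cdot\bn .
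\]

\smallskip\noindent\textbf{Kinetic energy:}
For a discrete function $f$, define
\[
\cH(f)=(R,f-Tf)+(\hat\rho\bu,\nabla f)-(\bu,\nabla g(\hat\rho,f)).
\]
The product rule gives
\begin{equation}\label{eq:Hid}
(\dot\rho,f)-\cH(f)=(\dot\rho,Tf)+a(\bu;\hat\rho,Tf)=(\dot\rho,Sf)+a(\bu;\hat\rho,TSf),
\end{equation}
where the second equality is (T3). So \eqref{eq:rho} with $w=Sf$ yields $(\p_t\rho,f)=\cH(f)$.

Next, $\chi_K(\bu,\bu)=\theta-\frac12|r_K\bu|^2$, and $T$ reproduces the quadratic $|r_K\bu|^2$ on $K$ by (T2). Therefore
\begin{equation}\label{eq:Nu}
\cC(R,\bu,\bu)=(R,\theta-T\theta),\qquad\text{and hence}\qquad N(\bu)=-\cH(\theta).
\end{equation}
Taking $\bv=\bu\in\cZ$ in \eqref{eq:mom}, we obtain
\[
\frac{dE}{dt}=(\p_t(\rho\bu),\bu)-(\p_t\rho,\theta)=-N(\bu)-\cH(\theta)=0 .
\]

\smallskip\noindent\textbf{Existence:}
Equation \eqref{eq:rho} gives $\p_t\rho$ as a polynomial in $(\rho,\bu)$. If $\rho>0$, equation \eqref{eq:mom} with $\bv\in\cZ$ then gives $\p_t\bu$ as a smooth function of $(\rho,\bu)$. The conserved quantities bound the solution of this ordinary differential equation while $\rho$ is bounded away from zero. The residual of \eqref{eq:mom} vanishes on $\cZ$, so $P$ exists. Its gradient is unique by \ref{app:F}.
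\end{proof}

\begin{remark}[Locality]
No global mean or global projection is needed to evaluate $a$ or $N$. After the pressure term is integrated by parts, an element $K$ contributes nothing to the interior terms of $N(\bv)+(\nabla P,\bv)$ if $\bv$ is rigid on $\omega_K$. So if $\bv$ is a rigid motion cut off outside a subdomain, $(\rho\bu,\bv)$ changes only through the cut-off layer and the walls. This is a local balance of the kind proved for EMAC in \cite{OR}, and it applies to rotations on periodic domains too.
\end{remark}

\begin{remark}[Curved domains]
The proof of the conservation laws is algebraic. It remains valid if the mesh merely covers a curved domain $\Omega$ and all integrals are taken over $\Omega$. In a disk or ball, angular momentum about the center is then exactly constant.
\end{remark}

\begin{remark}[Gravity]
For a time-independent potential $\Phi$, add to the left-hand side of \eqref{eq:mom} the term
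\[
-a(\bv;\hat\rho,T\Phi)=(\hat\rho\nabla T\Phi,\bv)-(\nabla\gamma(T\Phi,\hat\rho),\bv),
\]
which is a body force plus a change of pressure. Then $\frac{d}{dt}E=a(\bu;\hat\rho,T\Phi)=-(\p_t\rho,T\Phi)$, so $E+(\rho,T\Phi)$ is conserved. For uniform gravity $T\Phi=\Phi$. This gives the total energy law of \cite{LHW} without the Boussinesq approximation.
\end{remark}

\section{Dissipative regularizations.}\label{Sec:visc}

Within a five-parameter family of momentum fluxes, \cite[Theorem 4.1]{LN} shows that mass diffusion cannot be combined with both dissipation of energy and conservation of angular momentum. The device in \eqref{eq:C} shows that other ways of damping the density can.

Let $\cD=\sum_K\cD_K$, where each $\cD_K$ is a symmetric nonnegative bilinear form that depends only on values near $K$. Assume that $\cD_K(\rho,q)=0$ whenever $q$ is a quadratic polynomial near $K$. Penalties on the jumps of the gradient \cite{BH} are an example. With $\mu\ge0$ and $\nabla^s$ the symmetric gradient, add
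\begin{equation}\label{eq:reg}
\cD(\hat\rho,\hat w)\qquad\text{and}\qquad
(2\mu\nabla^s\bu,\nabla^s\bv)+\sum_K\cD_K\big(\hat\rho,T\chi_K(\bu,\bv)\big)
\end{equation}
to the left-hand sides of \eqref{eq:rho} and \eqref{eq:mom}, respectively.

\begin{theorem}\label{thm:visc}
The regularized method retains shift invariance and the laws for mass, momentum and angular momentum. Moreover,
\[
\frac12\frac d{dt}\|\rho\|^2=-\cD(\hat\rho,\hat\rho),\qquad \frac{dE}{dt}=-2\|\sqrt\mu\,\nabla^s\bu\|^2 .
\]
\end{theorem}

\begin{proof}
The first term in \eqref{eq:reg} vanishes if either argument is constant, and the second vanishes for rigid $\bv$. This proves the first sentence, and $w=\rho$ gives the first identity. By \eqref{eq:Hid}, we now have $(\p_t\rho,\theta)=\cH(\theta)-\cD(\hat\rho,T\theta)$. For $\bv=\bu$ the sum in \eqref{eq:reg} equals $\cD(\hat\rho,T\theta)$, because $|r_K\bu|^2$ is quadratic. The two contributions cancel in $dE/dt$.
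\end{proof}

\subsection{Discussion.}
Quadratics cannot be replaced by constants in the assumption on $\cD$. To see this, consider a smooth flow in a disk or ball with $(\p_t\rho+\bu\cdot\nabla\rho,w)+\cD(\rho,w)=0$ for all $w$, where $\cD$ is independent of the solution and vanishes on constants. Let the momentum equation be arbitrary, subject only to conservation of $(\rho\bu,\bxi)$ for a rotation $\bxi$ about the center. If $\bu(0)=\bxi$, then
\[
\frac{dE}{dt}(0)=-\tfrac12(\p_t\rho,|\bxi|^2)=\tfrac12\cD(\rho(0),|\bxi|^2).
\]
This changes sign when $\rho(0)$ is replaced by $c-\rho(0)$. So energy grows for some data unless $\cD(\cdot,|\bxi|^2)=0$, and Fickian diffusion is ruled out for every choice of momentum flux. Testing mass diffusion against rigid rotation is an idea from \cite{OSL}.

Lundgren and Nazarov also propose looking for shift-invariant methods that preserve positivity. If mass and squared density are conserved as well, there is an obstruction. Let $\{\beta_i\}$ be a basis of $\cM$ with $\beta_i\ge0$ and $\sum_i\beta_i=1$, such as the Bernstein basis. For $k_\rho=1$ we take the hat functions, and positivity of the coefficients is then positivity of $\rho$.

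\begin{proposition}\label{prop:pos}
Fix a velocity history. Consider any density update, linear or not, that produces continuous curves in $\cM$, is shift-invariant, conserves $\int_\Omega\rho$ and $\int_\Omega\rho^2$, and keeps positive coefficients positive. If $j$ maximizes $\|\beta_j\|/\int_\Omega\beta_j$, then the density $c+\beta_j$ never moves, whatever the velocity is.
\end{proposition}

\begin{proof}
By shift invariance, $\rho(t)-c=\sum_ic_i\beta_i$ is independent of $c$. Letting $c\downarrow0$ gives $c_i\ge0$. This function has the same integral and the same norm as $\beta_j$, so
\[
\|\beta_j\|\le\sum_ic_i\|\beta_i\|\le\frac{\|\beta_j\|}{\int_\Omega\beta_j}\sum_ic_i\int_\Omega\beta_i=\|\beta_j\| .
\]
Equality in the triangle inequality leaves only one nonzero $c_i$, whose value is fixed by the mass. Hence $\rho(t)$ lies in a finite set, and by continuity it is constant.
\end{proof}

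\section{Fully discrete method.}\label{Sec:full}

We use Galerkin methods in time, a common route to discrete conservation laws \cite{AF}. Fix $s\ge1$ and a step $I=[t_n,t_{n+1}]$ of length $\tau$. The subscripts $L$ and $R$ denote values at the left and right ends of $I$, and $\pi$ is the $L^2(I)$ projection onto $\PP_{2s-2}$.

Given $(\rho^n,\bu^n)\in\cM\times\cZ$, we seek $\rho\in\PP_{2s-1}(I;\cM)$ with $\rho_L=\rho^n$, together with $\bu\in\PP_{s-1}(I;\cZ)$, $P\in\PP_{s-1}(I;\cQ)$, $\bu^{n+1}\in\cZ$ and a number $\lambda>0$. With $\rho^{n+1}=\rho_R$, the equations are
\begin{gather}
\int_I\big[(\p_t\rho,w)+a(\bu;T\pi\rho,Tw)\big]=0,\label{eq:frho}\\
(\rho^{n+1}\bu^{n+1},\bv_R)-(\rho^n\bu^n,\bv_L)+\int_I\big[N(\pi\rho,\p_t\rho,\bu;\bv)+(\nabla P,\bv)-(\rho\bu,\p_t\bv)\big]=0,\label{eq:fmom}\\
\bu^{n+1}-\bu_R=(-1)^s\lambda\,(\bu^n-\bu_L),\label{eq:jump}\\
\big(\lambda^2\rho^{n+1}-\rho^n,\,|\bu^n-\bu_L|^2\big)=0,\label{eq:lambda}
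\end{gather}
for all $w\in\PP_{2s-2}(I;\cM)$ and $\bv\in\PP_{s-1}(I;\cV)$. In this section $N$ and $\cH$ are always evaluated at $(\pi\rho,\p_t\rho,\bu)$.

Setting $\lambda=0$ in \eqref{eq:jump} would give a discontinuous Galerkin method for the velocity, which dissipates the energy of the jump $\bu^n-\bu_L$. Conditions \eqref{eq:jump}--\eqref{eq:lambda} hand this energy on to the end of the step. For $s=1$ the method is a Crank--Nicolson scheme in which the midpoint velocity is replaced by
\[
\bu=\frac{\bu^{n+1}+\lambda\bu^n}{1+\lambda},\qquad
\lambda=\frac{\|\sqrt{\rho^n}\,(\bu^{n+1}-\bu^n)\|}{\|\sqrt{\rho^{n+1}}\,(\bu^{n+1}-\bu^n)\|},
\]
with $\lambda=1$ if $\bu^{n+1}=\bu^n$. This is a Galerkin counterpart of Roe's average \cite{Roe}, which is used pointwise in energy conserving schemes for compressible flow \cite{SC}.

\begin{theorem}\label{thm:full}
For all $s\ge1$, all $\tau>0$ and all degrees, the update \eqref{eq:frho} is shift-invariant, and every solution of \eqref{eq:frho}--\eqref{eq:lambda} has the same mass, squared density and kinetic energy at $t_n$ and $t_{n+1}$. For every rigid $\bxi\in\cV$,
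\[
(\rho^{n+1}\bu^{n+1},\bxi)-(\rho^n\bu^n,\bxi)=-\int_I\int_\Gamma p_h\,\bxi\cdot\bn,\qquad p_h=P+g(T\pi\rho,\theta).
\]
\end{theorem}

\begin{proof}
\textbf{Density and momenta:}
Argue as in Theorem~\ref{thm:semi} with $w=1$, $w=\pi\rho$ and $\bv=\bxi$. For the second choice, note that $\int_I(\p_t\rho,\pi\rho)=\int_I(\p_t\rho,\rho)$.

\smallskip\noindent\textbf{Kinetic energy:}
If $f$ has degree at most $2s-2$ in time, then $w=Sf$ is admissible in \eqref{eq:frho}, and \eqref{eq:Hid} gives
\begin{equation}\label{eq:Hint}
\int_I(\p_t\rho,f)=\int_I\cH(f).
\end{equation}
This applies to $f=\theta$, so $\int_IN(\bu)=-\int_I(\p_t\rho,\theta)$ by \eqref{eq:Nu}. With $\bv=\bu$, the integral in \eqref{eq:fmom} therefore equals $(\rho^n,\theta_L)-(\rho^{n+1},\theta_R)$. Using $2\bm a\cdot\bm b=|\bm a|^2+|\bm b|^2-|\bm a-\bm b|^2$ in the two end terms, we get
\[
E^{n+1}-E^n=\tfrac12(\rho^{n+1},|\bu^{n+1}-\bu_R|^2)-\tfrac12(\rho^n,|\bu^n-\bu_L|^2).
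\]
This vanishes by \eqref{eq:jump} and \eqref{eq:lambda}.
\end{proof}

\section{Convergence.}\label{Sec:conv}

Let $(\varrho,\bU,p)$ be a $C^\infty$ solution of \eqref{eq:euler} on $\overline\Omega\times[0,t_F]$, with $0<\varrho_*\le\varrho\le\varrho^*$. Put
\[
k=\min\big(\max(k_\rho,2),\,k_P\big).
\]
\ref{app:F} provides a linear operator $F$ that maps smooth divergence-free fields tangent to $\Gamma$ into $\cZ$. The discrete initial data are $S\varrho(0)$ and $F\bU(0)$. Constants may depend on the exact solution, $t_F$, the degrees and the mesh regularity, but not on $h$ or $\tau$. The proofs use the relative energy method \cite{Daf}.

\subsection{Estimates in space.}
We use the following standard facts without comment. On discrete functions, $T$, $J$ and $r_K$ are locally bounded in every $L^p$, a gradient costs a factor $Ch^{-1}$, and $\|f\|_\infty\le Ch^{-d/2}\|f\|$. On smooth functions, $T$, $J$ and $F$ have errors $O(h^{k+1})$ in $L^\infty$ and $O(h^k)$ in $W^{1,\infty}$. The error of $S$ is $O(h^k)$ in $L^2$. It is $O(h^{1/2})$ in $L^\infty$; for $k_\rho=1$, compare with the interpolant and use the inverse inequality.

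We also need a discrete commutator estimate in the spirit of \cite{Bert}. For $\bv\in\cZ$ and discrete functions $f$ and $w$,
\begin{equation}\label{eq:comm}
|a(\bv;f,w)|+|(\bv,\nabla g(w,f))|\le C\|\nabla f\|_\infty\|\bv\|\,\|w\| .
\end{equation}
Indeed, as $\bv\in\cZ$, we may replace $\gamma(f,w)$ by $\gamma-J\gamma$ and $g(w,f)$ by $g-Jg$. Since $\gamma(1,w)=g(w,1)=\frac12Jw$, these two differences do not change when a constant is subtracted from $f$. On each $K$ we subtract a value that $f$ takes on $K$. This gains the factor $h\|\nabla f\|_\infty$, which offsets the gradient.

\begin{lemma}\label{lem}
Let $\tr$, $\tr'$ and $\tU$ be bounded in $C^{k+1}$, with $\tU$ divergence-free and tangent to $\Gamma$. Let $\rho,\dot\rho\in\cM$ and $\bu\in\cZ$, with $\|\rho\|_\infty\le C$. Set
\begin{gather*}
\sigma=S\tr,\quad\dot\sigma=S\tr',\quad\bW=F\tU,\quad\Theta=\tfrac12|\bW|^2,\qquad
\eta=\rho-\sigma,\quad\dot\eta=\dot\rho-\dot\sigma,\quad\be=\bu-\bW,\\
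y=\|\eta\|+\|\be\|,\qquad\varepsilon=h^k+\|\tr'+\tU\cdot\nabla\tr\|,\qquad\cB=N(\bW)+\cH(\Theta).
\end{gather*}
Then, for all $w\in\cM$,
\begin{align}
|(\dot\sigma,w)+a(\bu;\hat\rho,\hat w)|&\le C(h^{-1}y+\varepsilon)\|w\|,\label{eq:L1}\\
|(\dot\sigma,\eta)+a(\bu;\hat\rho,\hat\eta)|&\le C(y+\varepsilon)\,y,\label{eq:L2}\\
|\cB+(\tr\,\tU\cdot\nabla\tU,\be)|&\le C(y+\varepsilon+h\|\dot\eta\|)\,y.\label{eq:L3}
\end{align}
If also $\|\bu\|_\infty\le C$, then with $q_*=J(\frac14\tr|\tU|^2)$ and for all $\bv\in\cV$,
\begin{equation}\label{eq:L4}
|(\dot\rho\bu,\bv)+N(\bv)-(\tr\,\tU\cdot\nabla\tU+\nabla q_*,\bv)|\le C(h^{-1}y+\varepsilon+\|\dot\eta\|)\|\bv\| .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Density:}
By (T3), $\hat\sigma=T\tr$ and $(\dot\sigma,w)=(\dot\sigma,\hat w)$. Since $\tU$ is orthogonal to gradients,
\[
(\dot\sigma,w)+a(\bW;\hat\sigma,\hat w)=(\dot\sigma+\bW\cdot\nabla\hat\sigma,\hat w)-(\bW-\tU,\nabla\gamma(\hat\sigma,\hat w)),
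\]
and this is at most $C\varepsilon\|w\|$ in absolute value. The remainder in \eqref{eq:L1} is $a(\bW;\hat\eta,\hat w)+a(\be;\hat\rho,\hat w)$, which is bounded by $Ch^{-1}y\|w\|$. For $w=\eta$, skew-symmetry reduces the remainder to $a(\be;\hat\sigma,\hat\eta)$, and \eqref{eq:comm} gives \eqref{eq:L2}.

\smallskip\noindent\textbf{Residual and pressure:}
From $R=\dot\eta+(\dot\sigma+\bW\cdot\nabla\hat\sigma)+\bW\cdot\nabla\hat\eta+\be\cdot\nabla\hat\rho$ we get
\begin{equation}\label{eq:R}
\|R\|\le C(h^{-1}y+\varepsilon+\|\dot\eta\|).
\end{equation}
Up to $O(h^{k+1})$ in $L^\infty$, the functions $\hat\sigma$ and $J\hat\sigma$ equal $\tr$, while $\Theta$, $T\Theta$ and $JT\Theta$ equal $\frac12|\tU|^2$. Thus $g(\hat\sigma,\Theta)-q_*$ is a discrete function of size $O(h^{k+1})$, and
\begin{equation}\label{eq:g}
\|\nabla(g(\hat\sigma,\Theta)-q_*)\|\le Ch^k .
\end{equation}

\smallskip\noindent\textbf{Relative energy:}
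The first identity in \eqref{eq:Nu}, applied to $\bW$, gives $(R,\Theta-T\Theta)=\cC(R,\bW,\bW)$. Hence
\[
\cB=-(\hat\rho\,\bu\cdot\nabla\bW,\be)-\cC(R,\be,\bW)+(\bW,\nabla g(\hat\rho,\theta-\Theta))-(\be,\nabla g(\hat\rho,\Theta)).
\]
We bound the four terms in order.
\begin{itemize}
\item Writing $\hat\rho\bu=\hat\rho\be+\hat\eta\bW+\hat\sigma\bW$ shows that the first differs from $-(\tr\,\tU\cdot\nabla\tU,\be)$ by at most $C(y+h^k)y$.
\item Since $|\bW-r_K\bW|\le Ch$ on $\omega_K$, the second is at most $Ch\|R\|\,\|\be\|$, and \eqref{eq:R} applies.
\item In the third we may replace $\bW$ by $\bW-\tU$. This gives the bound $Ch^k\|\theta-\Theta\|_{L^1}\le Ch^k(y+y^2)$.
\item In the fourth we split $\hat\rho=\hat\sigma+\hat\eta$. By \eqref{eq:g} and \eqref{eq:comm}, it is at most $C(h^k+y)y$.
\end{itemize}
This proves \eqref{eq:L3}.

\smallskip\noindent\textbf{General test functions:}
If $\bu$ is bounded, then $|\cC(R,\bu,\bv)|\le C\|R\|\,\|\bv\|$ and $\|g(\hat\rho,\theta)-g(\hat\sigma,\Theta)\|\le Cy$. Moreover, $\dot\rho\bu=\dot\eta\bu+\dot\sigma\be+\dot\sigma\bW$, and
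\[
\|\hat\rho\,\bu\otimes\bu-\tr\,\tU\otimes\tU\|\le C(y+h^{k+1}).
\]
Up to the right-hand side of \eqref{eq:L4}, the expression $(\dot\rho\bu,\bv)+N(\bv)-(\nabla q_*,\bv)$ therefore equals $(\tr'\tU,\bv)-(\tr\,\tU\cdot\nabla\bv,\tU)$. Integration by parts turns this into $((\tr'+\tU\cdot\nabla\tr)\tU+\tr\,\tU\cdot\nabla\tU,\bv)$, which proves \eqref{eq:L4}.
\end{proof}

\subsection{The semi-discrete error.}

\begin{theorem}\label{thm:errsemi}
Let $k_P\ge2$ and let $h$ be small. Then the solution of \eqref{eq:rho}--\eqref{eq:mom} exists on $[0,t_F]$, satisfies $\frac12\varrho_*\le\rho\le2\varrho^*$, and
\[
\|\rho-\varrho\|+\|\bu-\bU\|+h\|\nabla(p_h-p)\|\le Ch^k .
\]
If $k_P=1$, the estimate for $\rho$ and $\bu$ holds for as long as $\frac12\varrho_*\le\rho\le2\varrho^*$.
\end{theorem}

\begin{proof}
Work on an interval $[0,t]$ where the density bounds hold. Apply Lemma~\ref{lem} with $(\tr,\tr',\tU)=(\varrho,\p_t\varrho,\bU)$, so that $\varepsilon=h^k$. By \eqref{eq:rho}, \eqref{eq:L1} and \eqref{eq:L2},
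\[
h\|\p_t\eta\|\le C(y+h^k),\qquad\frac d{dt}\|\eta\|^2\le C(y+h^k)y .
\]
Since $\frac12(\rho,|\be|^2)=E-(\rho\bu,\bW)+(\rho,\Theta)$ and $E$ is constant,
\[
\frac12\frac d{dt}(\rho,|\be|^2)=\cB-(\rho\,\p_t\bW,\be)
\le-(\varrho(\p_t\bU+\bU\cdot\nabla\bU),\be)+C(y+h^k)y ,
\]
by \eqref{eq:L3}. The first term on the right is $(\nabla(p-Jp),\be)\le Ch^ky$. Gronwall's lemma gives $y\le Ch^k$. If $k\ge2$, then $\|\rho-\varrho\|_\infty\le Ch^{1/2}$. For small $h$ the density bounds are thus strict, and they persist up to $t_F$.

For $k\ge2$, $\bu$ is bounded as well. Then \eqref{eq:mom} and \eqref{eq:L4} give
\[
|(\rho\,\p_t\be,\bv)+(\nabla(P+q_*-Jp),\bv)|\le Ch^{k-1}\|\bv\|\qquad\forall\bv\in\cV .
\]
The choice $\bv=\p_t\be\in\cZ$ yields $\|\p_t\be\|\le Ch^{k-1}$. The inf-sup condition of \ref{app:F} then yields the same bound for $\|\nabla(P+q_*-Jp)\|$. Finally, $\|\nabla(g(\hat\rho,\theta)-q_*)\|\le Ch^{k-1}$ by the proof of Lemma~\ref{lem}.
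\end{proof}

\subsection{The fully discrete error.}

\begin{theorem}\label{thm:errfull}
Let $k_\rho\ge1$, $k_P\ge2$ and $s\ge1$. There are $c_0,h_0>0$ such that, for $h\le h_0$ and a uniform step $\tau\le c_0h^{(d+2)/4}$, the method \eqref{eq:frho}--\eqref{eq:lambda} has a solution up to time $t_F$ with $\rho\ge\frac12\varrho_*$ and
\[
\max_n\big(\|\rho^n-\varrho(t_n)\|+\|\bu^n-\bU(t_n)\|\big)\le C(h^k+\tau^{s+1}).
\]
\end{theorem}

\begin{proof}
Put $\delta=h^k+\tau^{s+1}$, $\eta^n=\rho^n-S\varrho(t_n)$, $\be^n=\bu^n-F\bU(t_n)$ and $y^n=\|\eta^n\|+\|\be^n\|$. We take $c_0,h\le1$, so that $\tau\le c_0h$ and $\delta\le2h^2$. The induction hypothesis is
\begin{equation}\label{eq:ind}
y^n\le c_0^{-1}h^2 .
\end{equation}
The constants $C$ below do not depend on $c_0$, whereas $h_0$ does. We write $\|v\|_I=\max_I\|v\|$.

\smallskip\noindent\textbf{Comparison functions:}
Fix $\lambda\in[\frac12,2]$ and put $\zeta=\tau^s(\tau+|\lambda-1|)$. In this part, $O(\cdot)$ holds uniformly on $I$ in every $C^m(\overline\Omega)$. Let $\ell_j$ be the Legendre polynomials on $I$, normalized by $\ell_j(t_{n+1})=1$. Let $\bz$ be $\bU$ minus its $L^2(I)$ projection onto $\PP_{s-1}$. Then $\bz=\bz_s\ell_s+O(\tau^{s+1})$, with $\bz_s=O(\tau^s)$ independent of time. Define
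\[
\tU=\bU-\bz+\bm b\,\ell_{s-1},\qquad \bm b=\frac{\bz_R-(-1)^s\lambda\bz_L}{1+\lambda}=O(\zeta).
\]
This field has degree $s-1$ in time and bounded derivatives of all orders. It is divergence-free and tangent to $\Gamma$, and it satisfies \eqref{eq:jump} with the nodal values $\bU(t_n)$ and $\bU(t_{n+1})$.

Let $\alpha$ be a coefficient with bounded derivatives, let $\p$ be the identity or a spatial derivative, and let $\bv$ have degree at most $s-1$ in time. Then
\begin{equation}\label{eq:orth}
\Big|\int_I(\alpha\,\p(\bU-\tU),\bv)\Big|+\Big|\int_I(\alpha(\bU-\tU),\p_t\bv)\Big|\le C\tau\zeta\|\bv\|_I .
\end{equation}
For the part $\bz$ of $\bU-\tU$, orthogonality lets us subtract from $\alpha$ its Taylor polynomial in time, of degree $0$ in the first integral and degree $1$ in the second. For the part $\bm b\ell_{s-1}$, we bound the first integral directly and subtract $\alpha_L$ in the second.

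Define $\tr$, of degree $2s-1$ in time, by
\[
\tr_L=\varrho(t_n),\qquad\p_t\tr=-\pi(\tU\cdot\nabla\varrho)+\frac1\tau\int_I(\tU-\bU)\cdot\nabla\varrho .
\]
Then $\tr_R=\varrho(t_{n+1})$, and the last term is $O(\zeta)$ by the argument just given. Hence $\p_t(\tr-\varrho)=O(\tau^s)$ and $\tr-\varrho=O(\tau^{s+1})$. If $s\ge2$, the error of $\pi$ on smooth functions is $O(\tau^{2s-1})$, hence $O(\tau^{s+1})$. If $s=1$, then $\tU$ is constant in time and commutes with $\pi$. In both cases
\[
\p_t\tr+\tU\cdot\nabla\pi\tr=O(\zeta).
\]
We will apply Lemma~\ref{lem} at each time to $(\pi\tr,\p_t\tr,\tU)$ and $(\pi\rho,\p_t\rho,\bu)$, with $\varepsilon\le C(h^k+\zeta)$.

\smallskip\noindent\textbf{Error equations:}
Let $\bW=F\tU$, with nodal values $F\bU(t_n)$ and $F\bU(t_{n+1})$. Put $\eta=\rho-S\tr$, $\be=\bu-\bW$ and $\bj=\be^n-\be_L$. Condition \eqref{eq:jump} becomes $\be^{n+1}-\be_R=(-1)^s\lambda\bj$. Define
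\[
G(\rho,\bu;\bv)=\int_I(\rho\,\p_t\bu,\bv)+(\rho_R(\bu^{n+1}-\bu_R),\bv_R)-(\rho_L(\bu^n-\bu_L),\bv_L).
\]
For $\bv\in\PP_{s-1}(I;\cZ)$, equation \eqref{eq:fmom} reads
\begin{equation}\label{eq:erru}
G(\rho,\be;\bv)=-G(\rho,\bW;\bv)-\int_I\big[(\bu\,\p_t\rho,\bv)+N(\bv)\big].
\end{equation}
We claim that, for such $\bv$,
\begin{equation}\label{eq:cons}
\Big|G(\rho,\bW;\bv)+\int_I((\pi\tr)\,\tU\cdot\nabla\tU,\bv)\Big|\le C\tau(\|\eta\|_I+h^k+\zeta)\|\bv\|_I .
\end{equation}
The field $\p_t\tU$ is $O(1)$ and the jumps of $\tU$ are $O(\tau)$. So we may replace $G(\rho,\bW;\bv)$ by
\[
G(\varrho,\tU;\bv)=\int_I(\varrho\,\p_t\bU,\bv)+\int_I(\bU-\tU,\p_t(\varrho\bv)),
\]
whose last term is covered by \eqref{eq:orth}. In the convective term we may replace $\pi\tr$ by $\varrho$, treating $s=1$ and $s\ge2$ as before, and then $\tU$ by $\bU$, using \eqref{eq:orth}. What remains is $-\int_I(\nabla(p-Jp),\bv)$, and \eqref{eq:cons} follows.

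\smallskip\noindent\textbf{Solvability:}
We regard $(\p_t\eta,\p_t\be,\bj,\lambda)$ as the unknowns. Put $X=h^{-1}y^n+h^k+\zeta$, and consider the set where $\lambda\in[\frac12,2]$ and
\begin{equation}\label{eq:ball}
\|\p_t\eta\|_I\le A_1X,\qquad\|\p_t\be\|_I+\tau^{-1}\|\bj\|\le A_2X .
\end{equation}
We will fix $A_1$ and $A_2$ first and then require $c_0(A_1+A_2)\le1$. On this set,
\begin{equation}\label{eq:stage}
\|\eta\|_I+\|\be\|_I\le2hX ,
\end{equation}
and $hX\le Cc_0^{-1}h^2$ by \eqref{eq:ind}. By the inverse inequality, $\rho$ and $\bu$ are then as close to $\varrho(t_n)$ and $\bU(t_n)$ in $L^\infty$ as we wish, once $h$ is small. In particular $\rho\ge\frac12\varrho_*$, and the extreme values $\lambda_-\le\lambda_+$ of $(\rho^n/\rho^{n+1})^{1/2}$ lie in $[\frac12,2]$.

The form $G(\rho,\be;\bv)$ depends on $\be$ only through $(\p_t\be,\bj)$, linearly, and
\begin{equation}\label{eq:Ginv}
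\tau\|\p_t\be\|_I+\|\bj\|\le C\sup_{\bv\in\PP_{s-1}(I;\cZ)}\frac{G(\rho,\be;\bv)}{\|\bv\|_I}.
\end{equation}
To see this, first freeze $\rho$ at $\rho^n$. The test function $\bv=\ell_{s-1}\bj$ gives the value $(-1)^s(1+\lambda)(\rho^n\bj,\bj)$, which controls $\bj$. Then $\bv=\p_t\be$ controls $\p_t\be$. Unfreezing $\rho$ is a small perturbation.

We now define a map on the set \eqref{eq:ball}. The new $\p_t\eta$ solves \eqref{eq:frho} with the transport term evaluated at the old unknowns. By \eqref{eq:L1} and \eqref{eq:stage} its norm is at most $CX$, and this fixes $A_1$. The new $(\p_t\be,\bj)$ solves \eqref{eq:erru} with $\rho$, $\lambda$ and the right-hand side evaluated at the old unknowns. This system is square. By \eqref{eq:L4}, \eqref{eq:cons} and \eqref{eq:Ginv}, its solution satisfies \eqref{eq:ball} with $A_2=C(1+A_1)$. The new $\lambda$ is the point of $[\lambda_-,\lambda_+]$ nearest to $\lambda-\Lambda$, where $\Lambda$ is the left-hand side of \eqref{eq:lambda}.

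After the first three unknowns, old and new, are divided by the old value of $X$, this is a continuous self-map of a fixed compact convex set. By Brouwer's theorem it has a fixed point. There $\Lambda=0$: this is clear if $\lambda_-<\lambda<\lambda_+$, and at the end points it follows from $\Lambda\le0$ when $\lambda=\lambda_-$ and $\Lambda\ge0$ when $\lambda=\lambda_+$. Together with the multiplier $P$, the fixed point solves \eqref{eq:frho}--\eqref{eq:lambda}.

\smallskip\noindent\textbf{Size of $\lambda-1$:}
Since $\lambda\in[\lambda_-,\lambda_+]$, the bound \eqref{eq:ball} gives
\[
|\lambda-1|+\|\lambda^2\rho^{n+1}-\rho^n\|_\infty\le C\|\rho^{n+1}-\rho^n\|_\infty\le C\tau(1+h^{-d/2}X).
\]
As $\tau^2\le c_0^2h^{1+d/2}$, it follows that $\zeta\le C\tau^{s+1}+ChX$. The term $h\zeta$ in $hX$ can be absorbed, so
\begin{equation}\label{eq:X}
\zeta+hX\le C(y^n+\delta).
\end{equation}
In particular $X/h\le C/c_0$ by \eqref{eq:ind}. Using $\|\bj\|\le C\tau X$, we obtain
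\begin{equation}\label{eq:jj}
|(\lambda^2\rho^{n+1}-\rho^n,|\bj|^2)|\le C\tau(hX)^2(1+c_0^2X/h)\le C\tau(y^n+\delta)^2 .
\end{equation}

\smallskip\noindent\textbf{Energy estimate:}
Take $\bv=\be$ in \eqref{eq:erru}. As in the proof of Theorem~\ref{thm:full},
\[
2G(\rho,\be;\be)=(\rho^{n+1},|\be^{n+1}|^2)-(\rho^n,|\be^n|^2)-(\lambda^2\rho^{n+1}-\rho^n,|\bj|^2)-\int_I(\p_t\rho,|\be|^2).
\]
By \eqref{eq:Nu} and \eqref{eq:Hint}, $\int_IN(\be)=-\int_I(\p_t\rho,\theta-\Theta)-\int_I\cB$. Since $\bu\cdot\be-(\theta-\Theta)=\frac12|\be|^2$, the terms containing $\p_t\rho$ cancel, leaving
\[
(\rho^{n+1},|\be^{n+1}|^2)-(\rho^n,|\be^n|^2)=(\lambda^2\rho^{n+1}-\rho^n,|\bj|^2)+2\int_I\cB-2G(\rho,\bW;\be).
\]
The convective terms in \eqref{eq:L3} and \eqref{eq:cons} cancel each other. By \eqref{eq:ball}, \eqref{eq:stage}, \eqref{eq:X} and \eqref{eq:jj}, the right-hand side is therefore at most $C\tau(y^n+\delta)^2$. Taking $w=\pi\eta$ in \eqref{eq:frho} and using \eqref{eq:L2} gives the same bound for $\|\eta^{n+1}\|^2-\|\eta^n\|^2$.

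Since $y^0=0$, the discrete Gronwall lemma yields $y^{n+1}\le C_1\delta\le2C_1h^2$, with $C_1$ independent of $c_0$ and $n$. Choosing $c_0\le1/(2C_1)$ closes the induction \eqref{eq:ind}.
\end{proof}

\section{Conclusion.}\label{Sec:concl}

On continuous Taylor--Hood spaces, shift invariance and conservation of mass, squared density, kinetic energy, momentum and angular momentum can all be had together. This holds for every density degree and for arbitrarily high order in time. In space it takes two local terms: $\gamma$ in the transport form, and the correction $\cC$ with its accompanying change of pressure. In time it takes one scalar per step. For the spaces $\PP_2\times\PP_3\times\PP_2$ used in \cite{LN}, the method with $s=1$ has error $O(h^2+\tau^2)$ on smooth solutions.

Some questions remain open. For linear pressures the conservation laws hold without restriction, but our error estimate is semi-discrete and assumes that the computed density stays bounded above and away from zero. For rough data we do not prove that the discrete solution exists for all time, because the density may lose positivity. Proposition~\ref{prop:pos} shows that enforcing positivity of the coefficients would freeze some densities, but it does not cover pointwise positivity for $k_\rho\ge2$. The practical performance of the method also remains to be tested.

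\appendix
\section{The operator $T$ for linear densities.}\label{app:T}

Let $k_\rho=1$, let $\varphi_z$ be the hat function of the vertex $z$, and put $\bar f_z=(f,\varphi_z)/(1,\varphi_z)$. We reconstruct quadratics from these averages, as is done with cell averages in finite volume methods \cite{BF}.

Fix a large number $m$. Since $\Omega$ is Lipschitz, for small $h$ every node $x$ of the quadratic Lagrange space has a closed ball $B\subset\Omega$ of radius $mh$ within distance $Cmh$. Let $Z_x$ be the set of vertices of the elements that meet $B$. For $q\in\PP_2$, let $x_0$ maximize $|q|$ on $B$, and let $z$ be a vertex of an element containing $x_0$. By scaling and equivalence of norms on $\PP_2$, we have $|q-q(x_0)|\le Cm^{-1}|q(x_0)|$ on the support of $\varphi_z$. For $m$ large enough, this gives $|\bar q_z|\ge\frac12|q(x_0)|$, and hence $|q(x)|\le C\max_{z\in Z_x}|\bar q_z|$. By duality there are weights $c_{xz}$ with
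\[
\sum_{z\in Z_x}|c_{xz}|\le C,\qquad q(x)=\sum_{z\in Z_x}c_{xz}\bar q_z\quad\text{for all }q\in\PP_2 .
\]
Let $T_0f$ be the continuous piecewise quadratic with nodal values $\sum_zc_{xz}\bar f_z$.

For each vertex $z$, choose an element containing it. Let $\psi_z$ be the bubble function of that element times the linear function for which $(\psi_z,\varphi_{z'})=\delta_{zz'}$ for all $z'$. Then $\|\psi_z\|_\infty\le Ch^{-d}$. Define
\[
Tf=T_0f+\sum_z(f-T_0f,\varphi_z)\,\psi_z .
\]
Properties (T1) and (T2) hold when $\omega_K$ contains the supports of all hat functions that enter $Tf|_K$. The function $Tf$ depends only on the moments $(f,\varphi_z)$ and has these same moments. This gives (T3), with $S$ the $L^2$ projection.

\section{The interpolant $F$.}\label{app:F}

We use the tangential edge bubbles of Bercovier and Pironneau \cite{BP}; see also \cite{DST}. For a vertex $z$ and $q\in\cQ$, put
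\[
\bm E_zq=\sum_{z'}\varphi_z\varphi_{z'}\,(\bm t_{zz'}\cdot\nabla q)\,\bm t_{zz'},
\]
where the sum runs over the edges $zz'$ and $\bm t_{zz'}$ is a unit tangent. On a face containing the edge, the tangential derivative is continuous, and on any other face $\varphi_z\varphi_{z'}=0$. Since $k_P+1\le k_{\bu}$, it follows that $\bm E_zq\in\cV$.

In each element at $z$, the $d$ edges through $z$ form a basis of $\mathbb R^d$. By shape regularity, the symmetric form $(\bm E_zq,\nabla q')$ therefore satisfies $(\bm E_zq,\nabla q)\ge c\|\nabla q\|^2_{L^2(\operatorname{supp}\varphi_z)}$. The test function $\sum_z\bm E_zq$ now gives the inf-sup condition
\[
\|\nabla q\|\le C\sup_{\bv\in\cV}(\bv,\nabla q)/\|\bv\| .
\]

Let $\bU_I\in\cV$ be the Lagrange interpolant of a smooth field $\bU$. For each $z$, solve the local problem
\[
(\bm E_zq_z,\nabla q)=(\varphi_z(\bU-\bU_I),\nabla q)\qquad\forall q\in\cQ ,
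\]
and set $F\bU=\bU_I+\sum_z\bm E_zq_z$. Summing over $z$ gives $(F\bU,\nabla q)=(\bU,\nabla q)$, which is zero if $\bU$ is divergence-free and tangent to $\Gamma$. Coercivity and the local inverse inequality give $\|\bm E_zq_z\|_\infty\le C\|\bU-\bU_I\|_\infty$. Hence $F$ has the same approximation orders as Lagrange interpolation in $L^\infty$ and $W^{1,\infty}$.

\end{document}
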